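\documentclass[aps,pre,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}

\usepackage{amsthm}
\usepackage{hyperref}
\newcommand{\TN}{\mathbb{T}_N}
\newcommand{\ONK}{\Omega_{N,K}}
\newcommand{\ONKa}{\Omega_{N,K}^{\mathrm{a}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tandem Exclusion Processes with Groups of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the tandem exclusion process of Ngoc, Nhung and Thi, particles advance in pairs and the stationary state is a nearest-neighbor Gibbs measure. We consider groups of any size $m$, whose members step one after another at rates $\alpha_m,\dots,\alpha_1$. We find all rates for which the stationary state is a Gibbs measure of finite range, without assuming a bound on the range. They form a family with one parameter besides the time scale: $\alpha_k\propto1/[f(k-1)f(k)]$, where $f(n)\propto\cos[(n-\frac{m-1}{2})\theta]$ and $\theta$ is real or imaginary. For all other rates, no Markov chain of any order with positive transition probabilities is stationary on the line. On the solvable family we obtain the stationary measure, the current on finite rings and in the thermodynamic limit, and the two-point correlations. We also prove that the current is always maximized above half filling. The known measure and current for pairs are the case $m=2$, the only size $m\ge2$ for which every choice of rates is solvable.
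\end{abstract}

\maketitle

% =========================================================
\section{Introduction}
\label{sec:intro}
% =========================================================

Driven lattice gases are a standard setting for studying how local rules of motion determine large-scale transport~\cite{Spitzer1970,Liggett1985,Derrida1998}. Their stationary states are rarely known, because detailed balance is not available. Models whose stationary state is nevertheless a finite-range Gibbs measure are therefore valuable: their currents and correlations can be computed exactly.

Ngoc, Nhung and Thi~\cite{TEP} recently proposed such a model for tandem running in ants, where a leader steps forward and a follower then closes the gap~\cite{Franks2006}. Their tandem exclusion process (TEP) has the moves $110\to101$ at rate $\alpha$ and $101\to011$ at rate $\beta$. They showed that the stationary weight is a factor $\beta/\alpha$ for each pair of adjacent particles, and they computed the current in the thermodynamic limit.

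The same rule makes sense for a leader with several followers. Does the exact solution survive for larger groups, and for which stepping rates?

We answer this question for the \emph{$m$-tandem exclusion process} ($m$-TEP), with moves
\begin{equation}\label{eq:moves}
1^{k}\,0\,1^{m-k}\ \xrightarrow{\ \alpha_k\ }\ 1^{k-1}\,0\,1^{m-k+1},\qquad k=1,\dots,m .
\end{equation}
Here $1^k$ denotes $k$ consecutive particles. The leader steps at rate $\alpha_m$, the first follower at rate $\alpha_{m-1}$, and so on. For $m=3$ one cycle reads $1110\to1101\to1011\to0111$.

Two special cases are known. For $m=2$ the model is the TEP. Its hopping rates in the environments $0100$, $1100$, $0101$, $1101$ are $0,\alpha,\beta,\alpha+\beta$, which makes it a boundary case of the Katz--Lebowitz--Spohn family~\cite{KLS1984}. For equal rates, \eqref{eq:moves} is the totally asymmetric version of the porous medium model of Gon\c{c}alves, Landim and Toninelli~\cite{GLT2009,GJS2015}, for which Bernoulli measures are stationary. Other solvable exclusion processes have rates that depend on the empty stretch ahead of a particle~\cite{Antal2000,Belitsky2024,Nhung2026}; they do not include~\eqref{eq:moves}.

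In terms of cluster sizes, the $m$-TEP is a misanthrope process. Cocozza-Thivent~\cite{Cocozza1985} found the conditions under which such a process has a factorized stationary measure. Evans and Waclaw~\cite{Evans2014} showed that allowing factorization over neighboring pairs gives no further solutions. For general particle systems, Fredes and Marckert~\cite{Fredes2020} reduced the stationarity of a Markov law of given order to a finite algebraic system. These criteria test an ansatz of prescribed range, and they leave open whether a longer range would succeed.

Our main result, Theorem~\ref{thm:invariant}, treats all ranges at once. For every $m\ge2$, the $m$-TEP has a finite-range Gibbs stationary state if and only if its rates belong to an explicit trigonometric family. The family contains both known cases, and for each $m\ge3$ it supplies attractive and repulsive models that, to our knowledge, are new. The central step shows that any interaction between different clusters would be transmitted over arbitrarily long distances. Theorem~\ref{thm:current} gives the current on the whole family, on finite rings as well as in the limit. From it we prove that the maximal current occurs at a density above $1/2$. For pairs this was stated in Ref.~\cite{TEP}, but derived there only for $\alpha=\beta$.

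Section~\ref{sec:model} defines the model and proves the classification. Section~\ref{sec:current} treats the current and clustering. The ensemble and generating-function computations are in the appendices.

% =========================================================
\section{Model and stationary measure}
\label{sec:model}
% =========================================================

Fix $m\ge2$ and $\alpha_1,\dots,\alpha_m>0$, and write $\alpha=\alpha_m$. Configurations are elements $\eta$ of $\{0,1\}^{\TN}$, where $\TN=\mathbb Z/N\mathbb Z$ and $N>m$. Let $\eta^{x,x+1}$ be $\eta$ with the values at $x$ and $x+1$ exchanged. The generator is
\begin{align*}
\mathcal L_N\Psi(\eta)&=\sum_{x\in\TN}c_x(\eta)\bigl[\Psi(\eta^{x,x+1})-\Psi(\eta)\bigr],\\
c_x(\eta)&=(1-\eta_{x+1})\sum_{k=1}^m\alpha_k\prod_{i=0}^{k-1}\eta_{x-i}\prod_{j=2}^{m-k+1}\eta_{x+j}.
\end{align*}
As in the TEP, rates add when several moves produce the same jump. The same formula defines a generator $\mathcal L$ on $\mathbb Z$. We write $\tau_x$ for translation by $x$, and we call a function local if it depends on finitely many sites.

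Let $\ONK$ be the sector with $K$ particles and $L=N-K$ holes. The holes divide the ring into clusters of sizes $n_1,\dots,n_L\ge0$, indexed cyclically. A hole with a cluster of size $n$ on its left and one of size $n'$ on its right is filled at rate
\begin{equation}\label{eq:u}
u(n,n')=\sum_{k=1}^m\alpha_k\,\one_{n\ge k}\,\one_{n'\ge m-k},
\end{equation}
and the two sizes then become $n-1$ and $n'+1$.

The \emph{active sector} $\ONKa$ consists of the configurations in which some window of $m+1$ consecutive sites contains exactly one hole. It is nonempty when $m\le K<N$. The other configurations are called \emph{frozen}.

\begin{remark}[Frozen configurations]\label{rem:frozen}
Both sides of~\eqref{eq:moves} are windows with exactly one hole, so a frozen configuration can be neither left nor entered. If $K<N$, every window of a frozen configuration holds at most $m-1$ particles. Hence $\ONKa=\ONK$ whenever $K<N$ and $(m+1)K>(m-1)N$.
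\end{remark}

We next define the cluster weights. Put $\sigma=(m-1)/2$ and
\[
\Theta=\Bigl[0,\frac{\pi}{m+1}\Bigr)\cup\{i\gamma:\gamma>0\}.
\]
For $\theta\in\Theta$ let
\begin{equation}\label{eq:f}
f(n)=\frac{\cos[(n-\sigma)\theta]}{\cos(\sigma\theta)}\quad(0\le n\le m),\qquad
q=f(m),\qquad f(n)=q^{\,n-m+1}\quad(n\ge m-1).
\end{equation}
These numbers are positive, and $f(n)=f(m-1-n)$ for $0\le n\le m-1$. In particular $f(0)=f(m-1)=1$, so the two expressions for $f$ agree where both apply. Since $q=\cos\theta-\sin\theta\tan(\sigma\theta)$, the map $\theta\mapsto q$ is a bijection from $\Theta$ onto $(0,\infty)$. Real $\theta$ gives $q\le1$ and imaginary $\theta$ gives $q>1$. At $\theta=0$, quotients by $\sin\theta$ are read as limits.

\begin{theorem}[Stationary measure and classification]\label{thm:invariant}
For all positive rates and $m\le K<N$, the $m$-TEP is irreducible on $\ONKa$. Moreover, the following statements are equivalent.
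\begin{enumerate}
\item[(a)] For some $\theta\in\Theta$,
\begin{equation}\label{eq:rates}
\alpha_k=\frac{\alpha q}{f(k-1)f(k)},\qquad k=1,\dots,m.
\end{equation}
\item[(b)] There is a real local function $\varphi$ such that the weight $\exp\sum_{x\in\TN}\varphi(\tau_x\eta)$ is stationary on $\{0,1\}^{\TN}$ for all sufficiently large $N$.
\item[(c)] The process on $\mathbb Z$ has a translation-invariant stationary measure that is a Markov chain of some finite order with strictly positive transition probabilities.
\end{enumerate}
When they hold, the unique stationary probability measure on $\ONKa$ is
\begin{equation}\label{eq:pi}
\pi_{N,K}(\eta)\ \propto\ \prod_{i=1}^Lf(n_i)\ \propto\ \prod_{j=2}^m q_j^{\,H_j(\eta)},
\end{equation}
where
\begin{equation}\label{eq:qj}
H_j(\eta)=\sum_{x\in\TN}\eta_{x+1}\cdots\eta_{x+j},\qquad
q_j=1-\frac{\sin^2\theta}{\cos^2[(j-1-\sigma)\theta]} .
\end{equation}
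\end{theorem}

\begin{proof}
\emph{Step 1: (a) implies (b), with the weight~\eqref{eq:pi}.}
We verify the two conditions of Cocozza-Thivent~\cite{Cocozza1985,Evans2014}, which here read
\begin{gather}
u(n,n')-u(n',n)=\alpha\,(\one_{n\ge m}-\one_{n'\ge m}),\label{eq:I}\\
\Phi(a,b):=u(a+1,b)f(a+1)f(b)=\Phi(b,a)\qquad(a,b\ge0).\label{eq:II}
\end{gather}
The symmetry of $f$ gives $\alpha_k=\alpha_{m-k}$ for $1\le k\le m-1$. The terms $k<m$ of~\eqref{eq:u} therefore have a sum that is symmetric in $n,n'$, which proves~\eqref{eq:I}.

The identity $\tan A-\tan B=\sin(A-B)/(\cos A\cos B)$ gives the telescoping sum
\[
\sum_{k=i+1}^{j}\frac1{f(k-1)f(k)}=\frac{\sin[(j-i)\theta]}{f(i)f(j)\sin\theta},\qquad 0\le i\le j\le m .
\]
Let $0\le a,b\le m-1$, so that $u(a+1,b)=\sum_{k=m-b}^{a+1}\alpha_k$. If $a+b<m-1$, the sum is empty and $\Phi(a,b)=0$. Otherwise, taking $i=m-1-b$ and $j=a+1$ yields
\[
\Phi(a,b)=\alpha q\,\frac{\sin[(a+b+2-m)\theta]}{\sin\theta}.
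\]
So $\Phi$ is symmetric on this square. If either argument is at least $m-1$, raising it by one leaves $u(a+1,b)$ unchanged and multiplies $\Phi$ by $q$. This proves~\eqref{eq:II} in general.

Now let $L\ge2$ and use the weight $\prod_if(n_i)$. The inflow into $\eta$ through the hole between clusters $i$ and $i+1$, divided by the weight of $\eta$, is
\[
\frac{\Phi(n_i,n_{i+1}-1)}{f(n_i)f(n_{i+1})}=\frac{\Phi(n_{i+1}-1,n_i)}{f(n_i)f(n_{i+1})}=u(n_{i+1},n_i).
\]
If $n_{i+1}=0$, both this inflow and $u(n_{i+1},n_i)$ vanish. Global balance thus reduces to $\sum_i[u(n_{i+1},n_i)-u(n_i,n_{i+1})]=0$, which follows from~\eqref{eq:I}. For $L=1$ the hole moves around the ring at a constant rate, and for $L=0$ nothing moves.

Finally, $f(j)f(j-2)/f(j-1)^2$ equals $q_j$ for $2\le j\le m$ and equals $1$ for $j>m$. A cluster of size $n$ contributes $\max(n-j+1,0)$ to $H_j$. Hence $\prod_if(n_i)=f(1)^K\prod_jq_j^{H_j}$, which has the form required in (b).

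\medskip
\emph{Step 2: irreducibility.}
The transition graph is the same for all positive rates. For equal rates, Step~1 with $\theta=0$ gives a strictly positive stationary measure, so no state is transient. Every move can therefore be undone by a sequence of moves, and we may use~\eqref{eq:moves} in both directions.

We follow the mobile-cluster argument of Ref.~\cite{GLT2009}. In a window with exactly one hole, the hole can be moved to any position. So every active configuration is connected to one containing the block $B=1^m$. We also have
\[
B0\leftrightarrow0B,\qquad B1=1B,\qquad B01\leftrightarrow B10 .
\]
The first two relations carry $B$ to any position without changing the cyclic order of the other letters. The third exchanges the two letters that follow $B$. Bring $B$ to the sites $1,\dots,m$. By sending it to the right and back, we can transpose any two adjacent letters of the remaining word. Thus every active configuration is connected to $1^K0^{L}$. This proves irreducibility, and hence uniqueness of the stationary measure on $\ONKa$.

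\medskip
\emph{Step 3: under (b), the weight factorizes over clusters.}
Put $S_j=\alpha_1+\dots+\alpha_j$, $S_0=0$ and $S=S_m$. The rates next to a large cluster are
\[
U(n)=u(n,\infty)=S_{\min(n,m)},\qquad V(n)=u(\infty,n)=S-S_{\max(m-1-n,0)} .
\]
Suppose that $\varphi$ depends on $r$ consecutive sites. After subtracting a constant, we may assume that it vanishes when they are all occupied. For a word $w=(w_1,\dots,w_k)$ of nonnegative integers, possibly empty, let $W(w)$ be the weight of
\[
\cdots111\,0\,1^{w_1}\,0\cdots0\,1^{w_k}\,0\,111\cdots
\]
on a long ring with exactly $k+1$ holes. This weight does not depend on $N$ for large $N$. It satisfies global balance, with the outer cluster treated as infinite. Throughout, terms containing a negative cluster size are omitted.

Define $\psi_a(w)=W(a,w)/W(w)$, the factor gained by adding a hole on the left. Only translates of $\varphi$ that see the new hole contribute to it. Consequently:
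\begin{enumerate}
\item[(P1)] $\psi_a$ is a constant function for $a\ge r$;
\item[(P2)] if the word $v$ has $r$ entries, then $\psi_a(v,w)$ does not depend on $w$.
\end{enumerate}
For the same reason $\psi_a$ has the same value on the empty word as on the word $(r)$, so constancy can be checked on nonempty words. We claim that every $\psi_a$ is constant.

For words with one entry, global balance is that of a birth-and-death chain with $U(0)=0$. It gives
\begin{equation}\label{eq:twoholes}
U(n+1)W(n+1)=V(n)W(n),\qquad n\ge0 .
\end{equation}
For a general nonempty word $(y,w)$ it reads
\begin{equation}\label{eq:bal1}
V(y-1)W(y-1,w)-V(y)W(y,w)+(\Lambda W)(y,w)=0,
\end{equation}
where the linear operator $\Lambda$ collects inflow minus outflow at all holes except the leftmost. With one more hole on the left, it reads
\begin{multline}\label{eq:bal2}
V(a-1)W(a-1,y,w)+u(a+1,y-1)W(a+1,y-1,w)\\
-\bigl[V(a)+u(a,y)\bigr]W(a,y,w)+\bigl(\Lambda W(a,\cdot)\bigr)(y,w)=0 .
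\end{multline}
The operator $\Lambda$ is the same in both equations, because the rates it contains do not involve $a$.

Suppose that the claim is false. By (P1) there is a largest $b$ for which $\psi_b$ is not constant. Then $\psi_{b+1}$ is a constant $A>0$, and by~\eqref{eq:twoholes} $\psi_{b+2}$ is the constant $AV(b+1)/U(b+2)$. Take $a=b+1$ in~\eqref{eq:bal2} and subtract $A$ times~\eqref{eq:bal1}. The terms with $\Lambda$ cancel, and division by $AW(y,w)$ leaves
\begin{equation}\label{eq:key}
\frac{V(b)}{A}\,\psi_b(y,w)=V(b+1)+u(b+1,y)-V(y)
+\left[V(y-1)-\frac{V(b+1)\,u(b+2,y-1)}{U(b+2)}\right]\frac{\psi_{y-1}(w)}{\psi_y(w)} .
\end{equation}

First let $b\ge m-2$. Then $V(b+1)=U(b+2)=S$ and $u(b+2,y-1)=V(y-1)$, so the bracket vanishes. Also $u(b+1,y)-V(y)=-\alpha\one_{b=m-2}$ for all $y$. Hence $\psi_b$ is constant, a contradiction.

Now let $b\le m-3$. Choose $y=b+1$ in~\eqref{eq:key}. Since $\psi_{b+1}=A$, there is a constant $C$ such that, for every word $w$,
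\begin{equation}\label{eq:propagate}
\psi_b(b+1,w)=C+\kappa\,\psi_b(w),\qquad
\kappa=1-\frac{V(b+1)\,u(b+2,b)}{U(b+2)\,V(b)} .
\end{equation}
We show that $\kappa>0$. This is clear if $u(b+2,b)=0$. Otherwise, with $j=m-1-b$, we have $u(b+2,b)=S_{b+2}-S_j$ and $0<S_j<S_{b+2}<S$. Using $V(b+1)\le S$,
\[
1-\kappa\le\frac{S\,(S_{b+2}-S_j)}{S_{b+2}\,(S-S_j)}=\frac{1-S_j/S_{b+2}}{1-S_j/S}<1 .
\]
Let $v$ consist of $r$ entries equal to $b+1$. Iterating~\eqref{eq:propagate} gives $\psi_b(v,w)=C'+\kappa^r\psi_b(w)$ with a constant $C'$. By (P2), the left side does not depend on $w$. So $\psi_b$ is constant, again a contradiction.

The claim follows. Thus $W(w)=W(\emptyset)\prod_i\psi_{w_i}$, where $\psi_{n+1}/\psi_n=V(n)/U(n+1)$.

\medskip
\emph{Step 4: factorization implies (a).}
For the word $(a,n)$, global balance divided by $W(a,n)$ now reads
\begin{equation}\label{eq:three}
U(a)+u(a+1,n-1)\frac{V(a)\,U(n)}{U(a+1)\,V(n-1)}+V(n)=V(a)+u(a,n)+U(n).
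\end{equation}
Taking $n=0$ gives
\begin{equation}\label{eq:cond1}
V(a)=S_a+\alpha,\qquad 0\le a\le m-1 .
\end{equation}
The case $a=1$ says that $\alpha_{m-1}=\alpha_1$. Next take $n=m-1$ and put $\lambda=V(m-2)/U(m-1)$. Using~\eqref{eq:cond1} at $a$ and at $m-1$, we obtain
\begin{equation}\label{eq:cond2}
(S_{a+1}-\alpha_1)\,\frac{V(a)}{S_{a+1}}=\lambda S_a,\qquad 0\le a\le m-1 .
\end{equation}

These relations become linear after a change of variables. Set $\zeta=\sqrt{\alpha_1/(\alpha\lambda)}$ and
\[
e_0=1,\qquad e_{a+1}=\zeta\,\frac{V(a)}{S_{a+1}}\,e_a\quad(0\le a\le m-1),\qquad h_a=S_ae_a .
\]
Equation~\eqref{eq:cond1} gives $h_{a+1}=\zeta(h_a+\alpha e_a)$, and~\eqref{eq:cond2} gives $h_{a+1}-\alpha_1e_{a+1}=\zeta\lambda h_a$. Hence
\[
\begin{pmatrix}h_{a+1}\\ e_{a+1}\end{pmatrix}=M\begin{pmatrix}h_a\\ e_a\end{pmatrix},\qquad
M=\zeta\begin{pmatrix}1&\alpha\\ (1-\lambda)/\alpha_1&\alpha/\alpha_1\end{pmatrix}.
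\]
Since $\det M=1$, the quantity
\begin{equation}\label{eq:casorati}
h_ke_{k-1}-h_{k-1}e_k=\alpha_k\,e_{k-1}e_k
\end{equation}
is the same for $k=1,\dots,m$. The trace of $M$ is positive, so it equals $2\cos\theta$ with $\theta\in[0,\pi/2)$ or $\theta=i\gamma$, $\gamma>0$. By the Cayley--Hamilton theorem, $e_{a+1}+e_{a-1}=2e_a\cos\theta$ for $1\le a\le m-1$. Extend $e$ to $\mathbb Z$ by this recurrence.

From $e_1=\zeta\alpha/\alpha_1$ and $e_{m-1}/e_{m-2}=\zeta\lambda$ we get $e_1e_{m-1}=e_{m-2}$. From $\alpha_1=\alpha_{m-1}$ and~\eqref{eq:casorati} we get $e_1=e_{m-2}e_{m-1}$. As these numbers are positive, $e_{m-1}=1=e_0$ and $e_{m-2}=e_1$. The recurrence then gives $e_n=e_{m-1-n}$ for all $n$.

Every solution of the recurrence is a combination of $\cos[(n-\sigma)\theta]$ and $\sin[(n-\sigma)\theta]/\sin\theta$, and this symmetry excludes the second. So $e_n=\cos[(n-\sigma)\theta]/\cos(\sigma\theta)$. For real $\theta$, the angles $(n-\sigma)\theta$ with $\sigma\le n\le m$ start in $[0,\pi/4)$ and increase in steps smaller than $\pi/2$. Positivity of $e_0,\dots,e_m$ therefore forces $(m-\sigma)\theta<\pi/2$. Thus $\theta\in\Theta$ and $e_n=f(n)$ for $0\le n\le m$. At $k=m$ the constant~\eqref{eq:casorati} equals $\alpha q$, which proves~\eqref{eq:rates}.

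\medskip
\emph{Step 5: (b) and (c) are equivalent.}
Equivalences of this kind between rings and the line appear in Ref.~\cite{Fredes2020}; we include a short proof. A probability measure $\mu$ on $\{0,1\}^{\mathbb Z}$ is stationary if and only if $\E_\mu[\mathcal L\Psi]=0$ for all local $\Psi$~\cite{Liggett1985}.

Assume (b). The transfer matrix of $\varphi$ on blocks of sites is primitive. By the Perron--Frobenius theorem, the normalized weights converge locally to a translation-invariant Markov chain $\mu$ of finite order with positive transition probabilities. The identity $\E[\mathcal L_N\Psi]=0$ passes to the limit, which gives (c).

Assume (c), and let $\varphi$ be the logarithm of the transition probability of $\mu$. Define the local functions
\[
G_x(\eta)=c_x(\eta^{x,x+1})\exp\Bigl\{\sum_y\bigl[\varphi(\tau_y\eta^{x,x+1})-\varphi(\tau_y\eta)\bigr]\Bigr\}-c_x(\eta).
\]
Global balance on a large ring is the identity $\sum_{x\in\TN}G_x=0$. On $\mathbb Z$, a change of variables gives, for local $\Psi$,
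\[
\E_\mu[\Psi G_x]=\E_\mu\bigl[c_x(\eta)\{\Psi(\eta^{x,x+1})-\Psi(\eta)\}\bigr].
\]
The choice $\Psi=1$ shows that $G_x$ has mean zero. The choice $\Psi=G_0$ shows that $\E_\mu[G_0G_x]$ vanishes for all but finitely many $x$ and, by stationarity, sums to zero over $x$. Hence $\E_\mu[(G_1+\dots+G_n)^2]$ is bounded in $n$.

For large $\ell$, the blocks $X_x=(\eta_{x-\ell},\dots,\eta_{x+\ell})$ form an irreducible finite Markov chain with some kernel $P$, and $G_x=G(X_x)$. Since $G$ has mean zero, $G=\chi-P\chi$ for some function $\chi$. Thus
\[
G_x=\chi(X_x)-\chi(X_{x+1})+\Delta_x,\qquad \Delta_x=\chi(X_{x+1})-P\chi(X_x).
\]
The $\Delta_x$ are stationary martingale differences, so $\E_\mu[(\Delta_1+\dots+\Delta_n)^2]=n\,\E_\mu[\Delta_0^2]$. This is bounded only if $\Delta_0=0$ almost surely. Every finite pattern has positive probability, so $G_x=\chi(X_x)-\chi(X_{x+1})$ holds identically. The sum around a large ring vanishes, which gives (b).
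\end{proof}

\begin{remark}[The solvable family]\label{rem:family}
For $m=2$, condition~\eqref{eq:rates} only defines $q=\alpha_1/\alpha_2$, and~\eqref{eq:pi} is the measure $q^{H_2}$ of Ref.~\cite{TEP}. For $m\ge3$ it restricts the $m$ rates to a two-parameter family. The first two cases are
\begin{align*}
m=3:&\quad \alpha_1=\alpha_2,\\
m=4:&\quad \alpha_1=\alpha_3\quad\text{and}\quad\alpha_4\,(\alpha_2^2+\alpha_1\alpha_2-\alpha_1^2)=\alpha_1^3 .
\end{align*}
For example, $(\alpha_1,\dots,\alpha_4)=(5,10,5,1)$ is solvable, with $(f(0),\dots,f(4))=(1,\frac12,\frac12,1,\frac52)$. By~\eqref{eq:qj}, all $m-1$ couplings are attractive ($q_j>1$) when $q>1$, and all are repulsive when $q<1$. The point $q=1$ corresponds to equal rates.
\end{remark}

% =========================================================
\section{Current and clustering}
\label{sec:current}
% =========================================================

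\subsection{Stationary current}

From now on the rates are given by~\eqref{eq:rates}. The current per bond is $J_{N,K}=\E_{\pi_{N,K}}[c_0]$. It is expressed through the polynomial
\begin{equation}\label{eq:Q}
Q(z)=1+\sum_{n=1}^{m-1}d_nz^n,\qquad d_n=\frac{\sin\theta\,\sin[(m-n)\theta]}{\cos^2(\sigma\theta)},
\end{equation}
whose coefficients $d_n$ all have the sign of $1-q$. For $0<z<1/q$, Appendix~\ref{sec:generating} shows that
\begin{equation}\label{eq:FT}
F(z):=\sum_{n\ge0}f(n)z^n=\frac{Q(z)}{1-qz},\qquad
T(z):=\sum_{n\ge m}f(n)z^n=\frac{qz^m}{1-qz}.
\end{equation}
In particular $Q>0$ on this interval. We write $[z^K]$ for the coefficient of $z^K$.

\begin{theorem}[Stationary current]\label{thm:current}
For $m\le K\le N-2$ and $L=N-K$,
\begin{equation}\label{eq:J-finite}
J_{N,K}=\frac{\alpha L}{N\,Z_{L,K}}\,[z^K]\Bigl\{z\,(T'F-TF')\,F^{L-2}\Bigr\}.
\end{equation}
Here $Z_{L,K}$ is the sum of $\prod_if(n_i)$ over the cluster vectors $(n_1,\dots,n_L)$ of active configurations. It equals $[z^K]F^L$ when $(m+1)K>(m-1)N$.

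As $N\to\infty$ with $K/N\to\rho\in(0,1)$, the current converges to
\begin{equation}\label{eq:J}
J(\rho)=\alpha(1-\rho)\,\frac{qz^m}{Q(z)}\left[m-\frac{zQ'(z)}{Q(z)}\right],
\end{equation}
where $z$ is the unique solution in $(0,1/q)$ of
\begin{equation}\label{eq:density}
\frac{qz}{1-qz}+\frac{zQ'(z)}{Q(z)}=\frac{\rho}{1-\rho}.
\end{equation}
\end{theorem}

The proof is in Appendices~\ref{sec:grandcanonical} and~\ref{sec:generating}. It also shows that in the limit the cluster sizes are independent, with law $\PP_z(n)=f(n)z^n/F(z)$ and mean $\nu=\rho/(1-\rho)$.

\begin{remark}[Comparison with the known cases]
For $m=2$ we have $Q(z)=1+(1-q)z$. The substitution $z=s/(1+qs)$ turns~\eqref{eq:density} into $q(1-\rho)s^2+(1-2\rho)s-\rho=0$ and~\eqref{eq:J} into
\[
J=\frac{\alpha q\rho s\,(s+2+qs)}{(s+1)(1+qs)^2},
\]
which is the current of Ref.~\cite{TEP}. For $q=1$ we have $Q=1$ and $z=\rho$, and we recover the Bernoulli value $J=m\alpha\rho^m(1-\rho)$.
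\end{remark}

We draw three consequences, using the notation
\[
D=z\frac{d}{dz},\qquad t=\frac{qz}{1-qz},\qquad Y=\frac{DQ}{Q}.
\]
Then $\nu=t+Y$ and $Dt=t(1+t)$.

\medskip
\noindent\textbf{(i) The maximum lies above half filling.}
For every $m\ge2$ and $q>0$, we show that $J'(\rho)>0$ on $(0,1/2]$. This interval corresponds to $\nu\le1$. Since $D\nu$ is the variance of $\PP_z$, we have $d\rho/dz>0$, and it suffices to show that $D\log J>0$. Differentiating~\eqref{eq:J}, with $1-\rho=1/(1+\nu)$, gives
\begin{equation}\label{eq:dlogJ}
D\log J=m-\nu+\frac{tY-DY}{1+\nu}-\frac{DY}{m-Y}.
\end{equation}

If $q\ge1$, all $d_n\le0$, so $D^2Q\le DQ\le0$. Hence $Y\le0$ and $DY=D^2Q/Q-Y^2\le Y-Y^2\le0$. It follows that $tY-DY\ge Y(\nu-1)\ge0$, and so $D\log J\ge m-\nu>0$.

If $q<1$, all $d_n>0$. Then $Y$ and $DY$ are the mean and variance of a distribution on $\{0,\dots,m-1\}$, so $0\le DY\le Y(m-1-Y)$. Since $0<Y\le\nu\le1$,
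\[
\frac{DY}{m-Y}+\frac{DY}{1+\nu}<Y+\frac{Y(m-1-Y)}{1+Y}=\frac{mY}{1+Y}\le\frac m2\le m-\nu .
\]
Again~\eqref{eq:dlogJ} is positive.

Finally, $J$ is continuous and $J\le S(1-\rho)$. Its maximum is therefore attained, and every maximizer lies in $(1/2,1)$.

\medskip
\noindent\textbf{(ii) Fast followers.}
Put $p=\PP_z(n\ge m)=T/F$. Formula~\eqref{eq:J} states that $J=\alpha(1-\rho)Dp$, that is,
\[
J=\alpha(1-\rho)\bigl(\E_z[n\one_{n\ge m}]-p\nu\bigr).
\]
So $J<\alpha\rho$ for every $q$. Now let $q\to\infty$ with $\alpha$ and $\rho$ fixed. We have $z<1/q$, $F\ge1$, and $f(n)\le1$ for $n<m$, so $\E_z[n\one_{n<m}]\to0$. Moreover $p\le T\le q^{1-m}(1+t)$ and $p\,(m+t)=\E_z[n\one_{n\ge m}]\le\nu$. Hence $p^2\le\nu q^{1-m}\to0$, and
\[
J(\rho)\longrightarrow\alpha\rho,\qquad q\to\infty .
\]
The limit found for pairs in Ref.~\cite{TEP} thus holds for every group size.

\medskip
\noindent\textbf{(iii) Low density.}
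As $\rho\to0$ with $q$ fixed, we have $\nu\sim f(1)z$, and therefore
\[
J(\rho)\sim m\alpha q\,\bigl[\rho/f(1)\bigr]^m .
\]
At small enough density the current is thus below the value $\alpha\rho(1-\rho)$ of the totally asymmetric simple exclusion process, for every fixed $q$.

\subsection{Clustering structure and correlation length}

In the thermodynamic limit the holes form a stationary renewal process. The pattern $01$ has probability $(1-\rho)p_1$, where $p_k=\PP_z(n\ge k)$ and $p_1=1-1/F(z)$. The pair correlation ratio is therefore
\begin{equation}\label{eq:g}
g=\frac{\E[\eta_0\eta_1]}{\rho^2}=\frac{2\rho-1+(1-\rho)/F(z)}{\rho^2},
\end{equation}
and $g>1$ exactly when $p_1<\rho$.

For $q>1$, the ratio $f(n+1)/f(n)$ is nondecreasing and not constant, by~\eqref{eq:qj}. The same is then true of $p_{k+1}/p_k$, which is the $\PP_z$-average of $zf(n+1)/f(n)$ over $n\ge k$. Hence $\nu=\sum_{k\ge1}p_k>p_1/(1-p_1)$, which means that $g>1$. For $q<1$ the inequalities are reversed. So $g-1$ has the sign of $q-1$ for every $m$ and every density.

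The distance between successive holes has generating function $\omega F(\omega z)/F(z)$. The renewal equation then gives all two-point correlations:
\begin{equation}\label{eq:cov}
\sum_{x\ge0}\Cov(\eta_0,\eta_x)\,\omega^x=\frac{(1-\rho)F(z)}{F(z)-\omega F(\omega z)}-\frac{(1-\rho)^2}{1-\omega},\qquad|\omega|<1 .
\end{equation}
For $q\ne1$, the poles of the first term are the $m$ roots of
\[
\omega\,Q(\omega z)=(1-qz\omega)F(z).
\]
None of them is removed by the numerator, because $Q(1/q)=q^{1-m}\neq0$. The simple pole at $\omega=1$ is canceled by the second term of~\eqref{eq:cov}. The other $m-1$ roots satisfy $|\omega|>1$, since all coefficients of $F$ are positive. If $\omega_*$ is one of smallest modulus among them, the correlation length is $\xi=1/\log|\omega_*|$. For $m=2$ we get $\omega_*=F(z)/[(q-1)z]$, in agreement with Ref.~\cite{TEP}.

% =========================================================
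\section{Conclusion}
% =========================================================

For every group size, we have determined which tandem exclusion processes have a finite-range Gibbs stationary state. They are exactly those with the rates~\eqref{eq:rates}. Their stationary weights factorize over clusters, and their current and two-point correlations are governed by one polynomial of degree at most $m-1$. The shift of the optimal density above $1/2$ and the limit $J\to\alpha\rho$ hold for all group sizes.

Solvability for arbitrary rates, on the other hand, is special to pairs. Already for three particles, any difference between the rates of the two followers rules out every finite-range Gibbs state. The stationary measure for such rates remains unknown. Our result does not exclude an interaction of infinite range or a matrix-product form.

\appendix

% =========================================================
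\section{Grand-canonical ensemble}
\label{sec:grandcanonical}
% =========================================================

Let $\hat\pi$ be the probability measure proportional to $\prod_if(n_i)$ on the whole of $\ONK$. Then $\pi_{N,K}$ is $\hat\pi$ conditioned on $\ONKa$. A configuration with one marked hole is the same as a site together with a vector $(n_1,\dots,n_L)$ of sum $K$. So under $\hat\pi$, the cluster vector read from a uniformly chosen hole has law proportional to $\prod_if(n_i)$. For any $z\in(0,1/q)$, this is the law of $L$ independent $\PP_z$-distributed variables conditioned to have sum $K$. Frozen configurations carry no current, and therefore
\begin{equation}\label{eq:J-cluster}
J_{N,K}=\frac LN\,\frac{\E_{\hat\pi}[u(n_1,n_2)]}{\hat\pi(\ONKa)},\qquad
\hat\pi(\ONKa)=\frac{Z_{L,K}}{[z^K]F^L}.
\end{equation}

The mean of $\PP_z$ is $zF'/F$, which is the left side of~\eqref{eq:density}. It is strictly increasing in $z$, because the variance is positive. It tends to $0$ as $z\to0$ and to $\infty$ as $z\to1/q$, where $F$ has a pole. So~\eqref{eq:density} has a unique solution $z$.

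Choose $z_N$ so that the mean is $K/L$; then $z_N\to z$. We use the standard argument for equivalence of ensembles~\cite{Kipnis1999}. The laws $\PP_{z_N}$ converge to a law with full support and have a uniformly bounded exponential moment. By the local central limit theorem, $\PP_{z_N}(n_1+\dots+n_L=K)$ is of order $L^{-1/2}$, and for fixed $j$ and $k$,
\[
\frac{\PP_{z_N}(n_{j+1}+\dots+n_L=K-k)}{\PP_{z_N}(n_1+\dots+n_L=K)}\longrightarrow1 .
\]
Hence, under $\hat\pi$, any fixed number of cluster sizes converge to independent variables with law $\PP_z$.

In a frozen configuration all $n_i<m$. Therefore
\[
1-\hat\pi(\ONKa)\le C\sqrt L\;\PP_{z_N}(n<m)^L\longrightarrow0,
\]
and the conditioning does not affect the limit. Since $u$ is bounded, \eqref{eq:J-cluster} gives
\begin{equation}\label{eq:J-limit}
J_{N,K}\longrightarrow(1-\rho)\,\E_z[u(n_1,n_2)] .
\end{equation}

% =========================================================
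\section{Generating-function method}
\label{sec:generating}
% =========================================================

\subsection{Cluster partition function}

For $n\ge1$, the coefficient of $z^n$ in $(1-qz)F(z)$ is $f(n)-qf(n-1)$. It vanishes for $n\ge m$. For $1\le n\le m-1$ it equals
\[
f(n)f(m-1)-f(n-1)f(m)=\frac{\cos[(m-n-1)\theta]-\cos[(m-n+1)\theta]}{2\cos^2(\sigma\theta)}=d_n .
\]
The series $T$ is geometric. This proves~\eqref{eq:FT}.

\subsection{Current}

The following computation is a form of the Einstein relation for gradient lattice gases~\cite{Spohn1991}. Fix $k\ge0$ and write $\langle A\rangle=\sum_{n+n'=k}f(n)f(n')A(n,n')$. By~\eqref{eq:II},
\[
\bigl\langle(n-n'-1)\,u(n,n')\bigr\rangle=\sum_{a+b=k-1}(a-b)\,\Phi(a,b)=0 .
\]
Exchanging $n$ and $n'$ and using~\eqref{eq:I}, we obtain
\[
\langle u\rangle=\bigl\langle(n-n')\,u(n,n')\bigr\rangle
=\tfrac12\bigl\langle(n-n')[u(n,n')-u(n',n)]\bigr\rangle
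=\alpha\bigl\langle(n-n')\one_{n\ge m}\bigr\rangle .
\]
Multiplying by $z^k$ and summing over $k$ gives
\begin{equation}\label{eq:u-gf}
\sum_{n,n'\ge0}u(n,n')f(n)f(n')z^{n+n'}=\alpha z\,(T'F-TF').
\end{equation}
Together with~\eqref{eq:J-cluster} and Remark~\ref{rem:frozen}, this proves~\eqref{eq:J-finite}. Dividing~\eqref{eq:u-gf} by $F^2$ gives
\[
\E_z[u(n_1,n_2)]=\alpha z\,\frac{d}{dz}\frac{T}{F}=\alpha z\,\frac{d}{dz}\frac{qz^m}{Q(z)} .
\]
With~\eqref{eq:J-limit}, this is~\eqref{eq:J}, and the proof of Theorem~\ref{thm:current} is complete.

\end{document}
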